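\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brnr}{\operatorname{Br}_{\mathrm{nr}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qq}{\mathrel{\sim_{\scriptscriptstyle\QQ}}}
\newcommand{\mumu}{{\boldsymbol{\mu}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
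\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{slemma}[equation]{Lemma}
\newtheorem{sclaim}[equation]{Claim}
\newtheorem{stheorem}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{example}[subsection]{Example}
\newtheorem{sdefinition}[equation]{Definition}
\newtheorem{subexample}[equation]{Example}

\begin{document}

\title{Birational types of K-stable Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fano variety is \textit{weakly exceptional} if its $\alpha$-invariant is at
least~$1$; such varieties are K-stable. We show that in each dimension $n\ge 3$
the weakly exceptional Fano varieties of Picard number one are not birationally
bounded, even stably. Thus Birkar's boundedness theorem for $\alpha>1$ is sharp
on the birational level. We also show that every variety of Fano type is stably
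birational to a Fano variety of Picard number one with arbitrarily large
$\alpha$-invariant.
\end{abstract}
\maketitle

\section{Introduction}

\textit{A Fano variety} is a complex projective variety $X$ with klt
singularities and ample anticanonical divisor. Its \textit{$\alpha$-invariant}
$\alpha(X)$ is the largest number $c$ such that the pair $(X,cD)$ is lc for every
effective $\QQ$-divisor $D\qq -K_X$. The variety $X$ is called \textit{weakly
exceptional} if $\alpha(X)\ge 1$ and \textit{exceptional} if $\alpha(X)>1$.
A weakly exceptional Fano variety is K-stable \cite[Theorem~1.4]{OS}, and so it
carries a K\"ahler--Einstein metric \cite[Theorem~1.6]{LXZ}.

Fix the dimension $n$. Birkar proved that exceptional Fano varieties form a
bounded family \cite[Theorem~1.3]{Birkar}. Jiang proved the same for
K-semistable Fano varieties whose degree $(-K_X)^n$ is bounded away from zero
\cite[Theorem~1.1]{Jiang}. If no condition is imposed, then Fano varieties are
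not even birationally bounded. This was shown by Lin for $n=3$ \cite{Lin} and by
Okada in higher dimensions \cite{Okada1,Okada2}. These results leave the
following question: \textit{are the K-stable Fano varieties of dimension $n$, or
at least the weakly exceptional ones, birationally bounded?} As far as we know,
it has been open for all $n\ge3$, and unboundedness was known only up to
isomorphism (see Example~\ref{ex:JK} and \cite{MS}). In this paper we answer the
question in the negative. We also describe the stable birational classes that
contain a K-stable Fano variety.

Here a set of varieties is \textit{birationally bounded} (resp.\ \textit{stably
birationally bounded}) if there is a projective morphism of schemes of finite
type such that each member of the set is birational (resp.\ stably birational)
to one of its fibers.

\begin{example}[{\cite{JK}, \cite{CPS}, see \cite[Example~1.4]{Jiang}}]
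\label{ex:JK}
For large $k$, a general surface of degree $8k+4$ in $\PP(2,2k+1,2k+1,4k+1)$ is
a Fano variety with $\alpha=1$. These surfaces do not form a bounded family, but
all of them are rational.
\end{example}

\begin{example}
\label{ex:main}
Let $S\subset\PP(1,1,2,3)$ be a general del Pezzo surface of degree $1$, with
equation $y^2=a(x_0,x_1,x_2)$. Take general binary quadratic forms
$q_0,\dots,q_k$ and a general form $g(x_0,x_1,x_2)$ of large even degree. Put
$N:=6(k+1)+\deg g$, and let $X$ be the quotient of the threefold
\[
\Bigl\{\,y^2=a,\quad uv=g^2\prod_{i=0}^k\bigl(a^2-q_i(x_0^3,x_1^3)^2\bigr)\Bigr\}
\subset\PP(1,1,2,3,N,N)
\]
by the involution $(y,u,v)\mapsto(-y,v,u)$. The projection to $\PP(1,1,2)$ makes
$X$ birational to a conic bundle. We will see that $X$ is a Fano threefold with
$\alpha(X)=1$ and that its unramified Brauer group $\Brnr(X)$ contains
$(\ZZ/2)^k$. Its degree is $1/N$, which tends to zero, as Jiang's theorem
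requires.
\end{example}

Examples of this kind exist in all higher dimensions.

\begin{theorem}
\label{thm:unbounded}
For any $n\ge 3$ and $k\ge1$ there exists a $\QQ$-factorial Fano variety $X$ of
dimension $n$ such that $\rho(X)=1$, $\alpha(X)=1$, and $\Brnr(X)$ contains
$(\ZZ/2)^k$.
\end{theorem}

\begin{corollary}
\label{cor:K}
For any $n\ge3$ the K-stable $\QQ$-factorial Fano varieties of dimension $n$ and
Picard number one are not stably birationally bounded. In particular, they are
not birationally bounded.
\end{corollary}

\begin{corollary}
\label{cor:threshold}
Let $n\ge3$. The Fano varieties of dimension $n$ with $\alpha>c$ are birationally
bounded if and only if $c\ge1$. The same holds for stable birational boundedness.
\end{corollary}

The restriction $n\ge3$ is necessary, since Fano curves and surfaces are
rational. When the dimension is allowed to grow, even exceptionality puts no
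constraint on the stable birational type. Recall that a normal projective variety
$Y$ is of \textit{Fano type} if $-(K_Y+B)$ is ample for some effective
$\QQ$-divisor $B$ such that $(Y,B)$ is klt.

\begin{theorem}
\label{thm:stable}
Let $Y$ be a variety of Fano type and let $c$ be a real number. Then for some $m$
the product $Y\times\PP^m$ is birational to a $\QQ$-factorial Fano variety $X$
with $\rho(X)=1$ and $\alpha(X)>c$.
\end{theorem}

\begin{corollary}
\label{cor:stable}
A stable birational class contains a K-stable Fano variety if and only if it
contains a variety of Fano type.
\end{corollary}

For $c\ge1$ the number $m$ in Theorem~\ref{thm:stable} cannot be bounded in terms
of $\dim Y$, already for threefolds. This follows from Birkar's theorem and
Corollary~\ref{cor:K}.

Theorem~\ref{thm:unbounded} is proved in Sections~\ref{sect:cb}
and~\ref{sect:Br}. The idea of producing unbounded Fano threefolds from conic
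bundles with large discriminant is due to Lin \cite{Lin}. We give a form of such
conic bundles on which the $\alpha$-invariant can be computed. K-stability of
related conic bundles with a $\Gm$-action was studied in \cite{CD}. The Brauer
classes are found by the method of Artin and Mumford \cite{AM}, in the valuative
form of \cite{CTO}. Theorem~\ref{thm:stable} is proved in
Section~\ref{sect:stable}. The construction there uses loop polynomials, which
appear in Koll\'ar's rational weighted hypersurfaces \cite{Kollar:BMY} and in
known examples of exceptional Fano varieties \cite{Totaro,ELW}.

\section{Preliminaries}

All varieties are defined over $\CC$. For singularities of pairs we follow
\cite{KM}.

\subsection{Notation}
\begin{itemize}
\item
A \textit{divisorial valuation} is a positive rational multiple of $\ord_F$,
where $F$ is a prime divisor on a normal birational model.
\item
$A_{W,B}(w)$ is the log discrepancy of a divisorial valuation $w$ with respect to
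a pair $(W,B)$. It is homogeneous in $w$, and we set it equal to $0$ for the
trivial valuation. We write $A_W(w)$ if $B=0$.
\item
If $h$ is a homogeneous element of a graded ring $R$, then $\dv h$ denotes its
divisor both on $\Spec R$ and on $\Proj R$.
\item
$(s,t)\in\Br(K)$ is the class of the quaternion algebra defined by $s,t\in K^*$.
\end{itemize}
We will use without comment that a product of lc pairs is lc and that a convex
combination of lc boundaries is lc.

\subsection{Torus actions}
A pair with a $\Gm$-action has an equivariant log resolution. Hence the lc and
klt conditions on an invariant open subset can be tested on invariant divisorial
valuations.

\begin{slemma}
\label{lemma:val}
Let $V$ be a klt variety, let $L\to V$ be a line bundle, and let $E\subset L$ be
the zero section. Let $w$ be a divisorial valuation with center on $L$ which is
invariant under the fiberwise $\Gm$-action. Put $\nu:=w|_{\CC(V)}$ and $t:=w(E)$.
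Then $\nu$ is trivial or divisorial, and
\[
w\Bigl(\sum c_ju^j\Bigr)=\min_j\,\bigl(\nu(c_j)+jt\bigr),\qquad
A_{L,E}(w)=A_V(\nu),
\]
where $c_j\in\CC(V)$ and $u$ is a fiber coordinate near the center of $\nu$.
\end{slemma}

\begin{proof}
The restriction of a divisorial valuation to a subfield is trivial or divisorial.
The first formula holds because the valuation ideals of $w$ are graded. If $\nu$
is trivial, then $w=t\ord_E$ and $A_{L,E}(w)=0$. Otherwise $\nu=c\ord_F$ for a
prime divisor $F$ on a resolution $V'\to V$. On $L\times_VV'$ the valuation $w$
is monomial, with weights $c$ and $t$ along the preimage of $F$ and the zero
section. Therefore, $A_{L,E}(w)=cA_V(\ord_F)+t\cdot 0$.
\end{proof}

The next lemma is a form of the semicontinuity of lc thresholds.

\begin{slemma}
\label{lemma:deg}
Let $W$ be an affine klt variety with a $\Gm$-action and let $P\in W$ be a fixed
point. Let $h\ne0$ be a regular function and let $h'$ be its nonzero component of
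highest or of lowest weight. If $(W,c\dv h')$ is lc at $P$, then so is
$(W,c\dv h)$.
\end{slemma}

\begin{proof}
Translate $h$ by $\tau^{\pm1}\in\Gm$ and multiply by a suitable power of $\tau$.
This gives a regular function $\tilde h$ on $W\times\Aff^1_\tau$ which equals
$h'$ for $\tau=0$. Over $\tau\neq0$ the triple
$(W\times\Aff^1,\dv\tilde h,P\times\Aff^1)$ is isomorphic to
$(W,\dv h,P)\times\Gm$. For $0<c'<c$ the pair $(W,c'\dv h')$ is klt at $P$. By
inversion of adjunction \cite[Theorem~5.50]{KM} the pair
$(W\times\Aff^1,c'\dv\tilde h)$ is klt near $(P,0)$. Hence $(W,c'\dv h)$ is klt
at $P$. Now let $c'$ tend to $c$.
\end{proof}

\subsection{Fano cones}

\begin{sdefinition}
Let $R=\bigoplus_{j\ge0}R_j$ be a finitely generated graded domain with $R_0=\CC$
and $\dim R\ge2$. We say that $C=\Spec R$ is a \textit{Fano cone} if $C$ is klt
and the $\Gm$-action defined by the grading is free outside a closed subset of
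codimension $\ge2$. For some $r>0$ the sheaf $\mathcal O_C(rK_C)$ has a
homogeneous generator. If its weight is $r\iota$, we call $\iota$ the
\textit{index} of $C$.
\end{sdefinition}

\begin{slemma}
\label{lemma:cone}
Let $C=\Spec R$ be a Fano cone of index $\iota$. Then $X=\Proj R$ is a Fano
variety. Moreover:
\begin{enumerate}
\item
for any homogeneous $h\ne 0$, the pair $(X,c\dv h)$ is lc if and only if
$(C,c\dv h)$ is lc outside the vertex;
\item
the effective $\QQ$-divisors $D\qq-K_X$ are exactly the divisors
$\frac{\iota}{e}\dv h$, where $e>0$ and $0\neq h\in R_e$;
\item
if $\Cl(C)$ is a torsion group, then $X$ is $\QQ$-factorial and $\rho(X)=1$.
\end{enumerate}
\end{slemma}

\begin{proof}
For $0\ne p\in R_j$ with $j>0$ put $U:=\{p=1\}\subset C$. The map
$U\times\Gm\to\{p\ne0\}\subset C$ is an \'etale cover. The map
$U\to U/\mumu_j=\{p\neq0\}\subset X$ is \'etale in codimension $1$. By
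\cite[Proposition~5.20]{KM} the variety $X$ is klt and (1) holds. Contracting a
homogeneous generator of $\mathcal O_C(rK_C)$ with the Euler vector field, we get
$-K_X\qq\iota\,\mathcal O_X(1)$. The number $\iota$ is the log discrepancy of the
valuation defined by the grading, so it is positive. Thus $X$ is Fano, and (2)
follows from the normality of $R$. In the situation of (3), the cone over any
prime divisor of $X$ has a multiple which is the divisor of a homogeneous
element. Hence this prime divisor is $\QQ$-linearly proportional to
$\mathcal O_X(1)$.
\end{proof}

\begin{subexample}
\label{ex:cone}
Let $V$ be a Fano variety and let $H$ be a Cartier divisor with
$-K_V\qq\kappa H$, $\kappa>0$. Let $C=\Spec\bigoplus_{j\ge0} H^0(V,jH)$. The cone
$C$ is obtained by contracting the zero section $E$ of a line bundle $L\to V$,
and $K_C$ pulls back to $K_L+(1-\kappa)E$. By Lemma~\ref{lemma:val} an invariant
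divisorial valuation $w$ with center on $C$ is given by a pair $(\nu,t)$ with
$t\ge0$, and
\begin{equation}
\label{eq:cone}
w(h)=\nu(\dv h)+t\deg h,\qquad A_C(w)=A_V(\nu)+\kappa t
\end{equation}
for homogeneous $h$. So $C$ is a Fano cone of index $\kappa$. Moreover, if
$(V,c\dv h)$ is lc and $c\deg h\le\kappa$, then $(C,c\dv h)$ is lc everywhere,
including the vertex.
\end{subexample}

\subsection{Unramified Brauer group}
The group $\Brnr(X)$ consists of the classes in $\Br(\CC(X))$ whose residues at
all divisorial valuations vanish. It is a stable birational invariant, and it
coincides with the Brauer group of any smooth projective model of $X$ (see
\cite{CTO}).

\begin{slemma}
\label{lemma:Br}
If $X$ runs through a stably birationally bounded set, then the order of the
$2$-torsion subgroup of $\Brnr(X)$ is bounded.
\end{slemma}

\begin{proof}
By resolution of singularities and Noetherian induction, each $X$ is stably
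birational to a member $Y$ of one of finitely many smooth projective families.
These $Y$ have finitely many topological types. By the Kummer sequence the
$2$-torsion subgroup of $\Br(Y)$ is a quotient of $H^2(Y,\ZZ/2)$.
\end{proof}

\section{Fano models of conic bundles}
\label{sect:cb}

\begin{setup}
\label{setup:S}
Fix $n\ge3$ and consider the graded ring $\CC[x]=\CC[x_0,\dots,x_{n-1}]$. If
$n=3$, the weights of the variables are $(1,1,2)$ and we put $d:=3$. If $n\ge4$,
all the weights are $1$ and we put $d:=n-1$. Let $a\in\CC[x]$ be a general form
of degree $2d$, and put
\[
R:=\CC[x,y]/(y^2-a),\qquad C:=\Spec R,\qquad S:=\Proj R,\qquad Z:=\Proj\CC[x],
\]
where $\deg y=d$. Thus $S$ is a smooth del Pezzo surface of degree $1$ if $n=3$,
and a smooth double cover of $\PP^{n-1}$ of Fano index $1$ if $n\ge 4$. In both
cases $R=\bigoplus H^0(S,-jK_S)$, so $C$ is a Gorenstein Fano cone of index~$1$.
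Let $\sigma$ be the involution $y\mapsto-y$ of $R$, and let $K:=\CC(Z)$.
\end{setup}

\begin{stheorem}[{\cite[Theorem~1.7]{Cheltsov} for $n=3$,
\cite[Theorem~2]{Pukhlikov} for $n\ge4$}]
\label{thm:S}
We have $\alpha(S)=1$.
\end{stheorem}

Together with Example~\ref{ex:cone} this gives:
\begin{equation}
\label{eq:C-lc}
\text{the pair $\bigl(C,\tfrac1e\dv h\bigr)$ is lc for all homogeneous
$0\ne h\in R$ and all $e>0$ with $\deg h\le e$.}
\end{equation}

We now show that every conic bundle over $Z$ which is split by $S$ has a weakly
exceptional model, however large its discriminant is.

\begin{theorem}
\label{thm:cb}
In Setup~\textup{\ref{setup:S}}, let $\Phi\in\CC[x]$ be a nonzero form of
positive even degree. There exists a Fano variety $X$ with $\alpha(X)=1$ such
that $\CC(X)$ is the function field of the conic
\begin{equation}
\label{eq:conic}
\xi^2-\frac{a}{x_0^{2d}}\,\eta^2=\frac{\Phi}{x_0^{\deg\Phi}}
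\end{equation}
over $K$. If all the prime factors of $\Phi$ remain prime in $R$, then $X$ is
$\QQ$-factorial and $\rho(X)=1$.
\end{theorem}

\subsection{Construction}
Let $g\in\CC[x]$ be a general form of even degree $\ge\frac12\deg\Phi+2$. By
Bertini's theorem $\dv g\subset S$ is smooth and irreducible. Put
\[
f:=\Phi g^2,\qquad N:=\tfrac12\deg f.
\]
Then $N\ge\deg\Phi+2$ and
\[
\tfrac1N\dv f=\tfrac{\deg\Phi}{N}\cdot\tfrac{1}{\deg\Phi}\dv\Phi+\tfrac2N\cdot\dv g.
\]
So by Theorem~\ref{thm:S} and convexity
\begin{equation}
\label{eq:f-lc}
\text{the pair $\bigl(C,\tfrac1N\dv f\bigr)$ is lc outside the vertex.}
\end{equation}
Define
\[
\tilde R:=R[u,v]/(uv-f),\qquad \deg u=\deg v=N,\qquad \tilde C:=\Spec\tilde R.
\]
The $R$-module $\tilde R$ is free with basis $1,u,v,u^2,v^2,\dots$, so the
projection $\pi\colon\tilde C\to C$ is flat. We extend $\sigma$ to $\tilde R$ by
$\sigma(u)=v$, $\sigma(v)=u$, and we put
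\[
X:=\Proj\tilde R^{\sigma}.
\]
Besides the action given by the grading, $\tilde C$ has the \textit{vertical}
$\Gm$-action $(u,v)\mapsto(\tau u,\tau^{-1}v)$.

\begin{sclaim}
\label{claim:susp}
The variety $\tilde C$ is klt. Let $B$ be an effective $\QQ$-Cartier
$\QQ$-divisor on $C$ and let $c\ge0$. If $(C,B+c\dv f)$ is lc on an open subset
$U$, then $(\tilde C,\pi^*B+c\dv u)$ is lc on $\pi^{-1}(U)$.
\end{sclaim}

\begin{proof}
The ring $\tilde R$ embeds into $R[u^{\pm1}]$, so it is a domain. It is a complete
intersection. Each of the open sets $\{u\neq0\}$ and $\{v\ne0\}$ is isomorphic to
$C\times\Gm$, and the complement of their union has codimension~$2$. Hence
$\tilde C$ is normal. If $\omega$ is a homogeneous generator of
$\mathcal O_C(K_C)$, then
\begin{equation}
\label{eq:omega}
\omega\wedge\frac{du}{u}=-\,\omega\wedge\frac{dv}{v}
\end{equation}
generates $\mathcal O_{\tilde C}(K_{\tilde C})$. Thus the birational morphism
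$\tilde C\to C\times\Aff^1_u$ is crepant with respect to the boundary
$C\times\{0\}$.

Let $w$ be a divisorial valuation with center on $\tilde C$ which is invariant
under the vertical action, and let $\nu:=w|_{\CC(C)}$. Since $uv=f$, we have
$0\le w(u)\le\nu(f)$. By Lemma~\ref{lemma:val} the valuation $\nu$ is nontrivial
and $A_{\tilde C}(w)=A_C(\nu)>0$. So $\tilde C$ is klt. If the center of $\nu$
meets $U$, then
\[
w(\pi^*B+c\dv u)\le\nu(B+c\dv f)\le A_C(\nu)=A_{\tilde C}(w).\qedhere
\]
\end{proof}

\begin{sclaim}
\label{claim:quot}
The map $\tilde C\to\tilde C/\sigma$ is \'etale in codimension $1$, and
$\tilde C/\sigma$ is a Fano cone of index $1$.
\end{sclaim}

\begin{proof}
The fixed locus $\{y=0,\ u=v\}$ of $\sigma$ is finite over the divisor
$\{y=0\}\subset C$, so it has codimension $2$ in $\tilde C$. Hence
$\tilde C/\sigma$ is klt. The invariants $x_0$ and $x_1$ have degree $1$ and their
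common zero locus has codimension $2$. Therefore, the grading action on
$\tilde C/\sigma$ is free in codimension $1$. Finally, the form \eqref{eq:omega}
has weight $1$.
\end{proof}

\begin{sclaim}
\label{claim:alpha}
Let $e>0$ and $0\ne h\in\tilde R^\sigma_e$. Then $(\tilde C,\frac1e\dv h)$ is lc
outside the vertex.
\end{sclaim}

\begin{proof}
Since $h$ is invariant, we can write
\[
h=h_0+\sum_{j=1}^J\bigl(h_ju^j+\sigma(h_j)v^j\bigr),\qquad h_j\in R_{e-jN},\quad
h_J\ne0,
\]
where $0\le J\le e/N$. Let $P\in\tilde C$ be a point other than the vertex.

Suppose that $u_0:=u(P)\ne0$. Near $P$ we identify $\tilde C$ with
$C\times\Aff^1_u$. There $h$ has the same divisor as $u^Jh\in R[u]$, which is a
polynomial of degree $2J$ with leading coefficient $h_J$. Let $\Gm$ act on
$C\times\Aff^1$ by rescaling $u-u_0$. This action fixes $P$, and the component of
$u^Jh$ of highest weight is $h_J(u-u_0)^{2J}$. The pair
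\[
\bigl(C,\tfrac1e\dv h_J\bigr)\times\bigl(\Aff^1,\tfrac{2J}{e}\{u_0\}\bigr)
\]
is lc, by \eqref{eq:C-lc} and because $2J/e\le2/N\le1$. So Lemma~\ref{lemma:deg}
proves the claim at $P$. The case $v(P)\neq0$ follows by applying $\sigma$.

Now suppose that $u(P)=v(P)=0$. Then $\pi(P)$ is not the vertex of $C$. The
vertical action fixes $P$, and the component of $h$ of highest weight is
$h_Ju^J$. By Lemma~\ref{lemma:deg} and Claim~\ref{claim:susp} it is enough to show
that the pair
\[
\bigl(C,\ \tfrac1e\dv h_J+\tfrac Je\dv f\bigr)
\]
is lc outside the vertex. Put $\theta:=JN/e$. The boundary equals
\[
(1-\theta)\cdot\tfrac{1}{\deg h_J}\dv h_J+\theta\cdot\tfrac1N\dv f,
\]
where the first term is absent if $\theta=1$. Hence the pair is lc outside the
vertex by \eqref{eq:C-lc} and \eqref{eq:f-lc}.
\end{proof}

\begin{sclaim}
\label{claim:Cl}
If all the prime factors of $\Phi$ remain prime in $R$, then
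$\Cl(\tilde C/\sigma)$ is a torsion group.
\end{sclaim}

\begin{proof}
The form $g$ is prime in $R$ as well. So the components of $\{u=0\}$ are the
divisors $E_p=\{u=p=0\}$, where $p\in\CC[x]$ is a prime factor of $f$. Since
$\{u\ne0\}\simeq C\times\Gm$, the group $\Cl(\tilde C)$ is generated by the $E_p$
and $\pi^*\Cl(C)$. We have $E_p+\sigma E_p=\dv p$. For a Weil divisor $D$ on $C$,
the divisor $D+\sigma D$ is pulled back from the affine space $C/\sigma$, so it
is principal too. Thus $\sigma$ acts on $\Cl(\tilde C)$ as $-1$. It follows that
the pull-back of any class from $\tilde C/\sigma$ is killed by $2$. Pushing
forward, we see that $\Cl(\tilde C/\sigma)$ is killed by $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:cb}}]
By Claim~\ref{claim:quot} and Lemma~\ref{lemma:cone} the variety $X$ is Fano. By
Claim~\ref{claim:alpha} and \cite[Proposition~5.20]{KM} we have $\alpha(X)\ge1$.
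The divisor $\dv x_0\qq-K_X$ has integer coefficients, so $\alpha(X)=1$. The
$\sigma$-invariant functions
\[
\xi:=\frac{u+v}{2x_0^N},\qquad \eta:=\frac{x_0^d}{y}\cdot\frac{u-v}{2x_0^N}
\]
together with $y/x_0^d$ generate the function field of $\Proj\tilde R$ over $K$.
Hence $\CC(X)=K(\xi,\eta)$. They satisfy
$\xi^2-(a/x_0^{2d})\eta^2=f/x_0^{2N}$. Dividing $\xi$ and $\eta$ by
$g/x_0^{\deg g}$, we obtain \eqref{eq:conic}. The last assertion follows from
Claim~\ref{claim:Cl} and Lemma~\ref{lemma:cone}.
\end{proof}

\section{Proof of Theorem~\textup{\ref{thm:unbounded}}}
\label{sect:Br}

It remains to choose $\Phi$ so that the conic \eqref{eq:conic} has many
unramified Brauer classes.

\begin{setup}
We keep Setup~\ref{setup:S}. Let $q_0,\dots,q_k$ be general binary quadratic
forms; in particular, they are pairwise coprime. Put
\[
p_i^{\pm}:=a\pm q_i(x_0^d,x_1^d),\qquad \Phi:=\prod_{i=0}^k p_i^+p_i^-.
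\]
Let $X$ be the variety given by Theorem~\ref{thm:cb}. Define
\[
s:=\frac{a}{x_0^{2d}},\qquad t:=\frac{x_1^d}{x_0^d},\qquad Q_i:=q_i(1,t),\qquad
\beta_i:=(s,\ s^2-Q_i^2)\in\Br(K).
\]
The class of the conic \eqref{eq:conic} is $\beta_0+\dots+\beta_k$. By Amitsur's
theorem \cite[Theorem~5.4.1]{GS},
\begin{equation}
\label{eq:kernel}
\ker\bigl(\Br(K)\to\Br(\CC(X))\bigr)=\langle\beta_0+\dots+\beta_k\rangle.
\end{equation}
\end{setup}

\begin{sclaim}
\label{claim:indep}
The forms $p_i^\pm$ are prime in $R$, and $\beta_0,\dots,\beta_k$ generate a
subgroup $(\ZZ/2)^{k+1}$ of $\Br(K)$.
\end{sclaim}

\begin{proof}
Consider the linear system on $S$ spanned by $a$, $x_0^{2d}$, $x_0^dx_1^d$,
$x_1^{2d}$. It has no fixed components. It maps $S$ onto a surface, because
$a,x_0,x_1$ are algebraically independent. By Bertini's theorem its general
member is reduced and irreducible. Hence the $p_i^{\pm}$ are prime in $R$. They
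are pairwise non-proportional.

Let $D_i:=\{p_i^+=0\}\subset Z$. The function $s$ is a unit at the generic point
of $D_i$. It is not a square in $\CC(D_i)$, because $\CC(S)=K(\sqrt s)$ and the
preimage of $D_i$ in $S$ is irreducible. The function $s^2-Q_j^2$ has order $1$
along $D_i$ if $j=i$, and order $0$ otherwise. So $\beta_j$ has a nonzero residue
along $D_i$ if and only if $j=i$.
\end{proof}

\begin{sclaim}
\label{claim:nr}
The images of the $\beta_i$ in $\Br(\CC(X))$ belong to $\Brnr(X)$.
\end{sclaim}

\begin{proof}
Let $w$ be a divisorial valuation of $\CC(X)$ and let $L_w$ be the corresponding
completion. Since $\sum\beta_i=0$ in $\Br(\CC(X))$, it is enough to show that at
most one $\beta_i$ has a nonzero residue at $w$. If we dehomogenize by $x_1$
instead of $x_0$, then both entries of $\beta_i$ are multiplied by squares. So we
may assume that $w(t)\ge0$. Then $w(Q_i)\ge0$ for all $i$.

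If $w(s)<0$, then each $s^2-Q_i^2=s^2(1-Q_i^2/s^2)$ is a square in $L_w$, and all
the residues vanish.

Let $w(s)>0$. The polynomials $q_i(1,t)$ are pairwise coprime, so $w(Q_i)=0$ for
all $i$ with at most one exception. For these $i$ the element
$s^2-Q_i^2=-Q_i^2(1-s^2/Q_i^2)$ is a square in $L_w$.

Finally, let $w(s)=0$. If $w(s^2-Q_i^2)=0$, then both entries of $\beta_i$ are
units and its residue vanishes. So we may assume that $w(s^2-Q_i^2)>0$ and
$w(s^2-Q_j^2)>0$ for some $i\ne j$. Let $\bar s$ and $\bar t$ be the images of
$s$ and $t$ in the residue field. Then $\bar t$ is a root of the nonzero
polynomial $q_i(1,t)^2-q_j(1,t)^2$, so $\bar t\in\CC$. Hence
$\bar s=\pm q_i(1,\bar t)\in\CC^*$. Therefore, $s$ is a square in $L_w$, and all
the residues vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:unbounded}}]
By Theorem~\ref{thm:cb} and Claim~\ref{claim:indep} the variety $X$ is a
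$\QQ$-factorial Fano variety of dimension $n$ with $\rho(X)=1$ and $\alpha(X)=1$.
By \eqref{eq:kernel} and Claims~\ref{claim:indep} and~\ref{claim:nr} the images of
the $\beta_i$ generate a subgroup $(\ZZ/2)^k$ of $\Brnr(X)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\textup{\ref{cor:K}} and~\textup{\ref{cor:threshold}}]
Fix $n$. The varieties of Theorem~\ref{thm:unbounded} are K-stable by
\cite[Theorem~1.4]{OS}. By Lemma~\ref{lemma:Br} they are not stably birationally
bounded. This proves Corollary~\ref{cor:K} and the case $c<1$ of
Corollary~\ref{cor:threshold}. The case $c\ge1$ follows from
\cite[Theorem~1.3]{Birkar}.
\end{proof}

\section{Proof of Theorem~\textup{\ref{thm:stable}}}
\label{sect:stable}

First we reduce to the case of Picard number one.

\begin{lemma}
\label{lemma:rho}
Let $Y$ be a variety of Fano type. Then for some $m$ the product $Y\times\PP^m$ is
birational to a $\QQ$-factorial Fano variety $V$ with $\rho(V)=1$.
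\end{lemma}

\begin{proof}
Passing to a small $\QQ$-factorialization, we may assume that $Y$ is
$\QQ$-factorial. Let $\Lambda$ be a group of Cartier divisors freely generated by
a basis of $\Pic(Y)\otimes\QQ$, and let $\mathcal R:=\bigoplus_{D\in\Lambda}H^0(Y,D)$
be the corresponding Cox ring. It is finitely generated and klt
\cite[Theorem~1.1]{GOST}. Its class group is $\Cl(Y)/\Lambda$
\cite[Theorem~1.1]{EKW}, which is a torsion group. The variety $\Spec\mathcal R$
is birational to $Y\times\Aff^{\rho(Y)}$.

We grade $\mathcal R$ by the degree of $D$ with respect to an ample Cartier
divisor, and adjoin two variables $t_1,t_2$ of degree $1$. Then
$\Spec\mathcal R[t_1,t_2]$ is a Fano cone with torsion class group. The variety
$V:=\Proj\mathcal R[t_1,t_2]$ contains $\Spec\mathcal R\times\Aff^1$ as an open
subset, and Lemma~\ref{lemma:cone} applies.
\end{proof}

\begin{setup}
\label{setup:V}
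Let $V$ be a $\QQ$-factorial Fano variety with $\rho(V)=1$. Choose $l\ge2$ such
that $H:=-lK_V$ is a very ample Cartier divisor and the ring
$R:=\bigoplus H^0(V,jH)$ is generated in degree $1$. From now on $C:=\Spec R$.
This is a Fano cone of index $\kappa:=1/l$ with torsion class group. Let
$f\in R_1$ be general, so that $(V,\dv f)$ is lc. Put
\[
\gamma:=\kappa\cdot\min\{1,\alpha(V)\}.
\]
We have $0<\gamma<1$, since $\alpha(V)>0$ \cite[Theorem~A]{BJ}. By
Example~\ref{ex:cone},
\begin{equation}
\label{eq:gamma}
\text{the pair $\bigl(C,\tfrac{\gamma}{e}\dv p\bigr)$ is lc for all homogeneous
$0\neq p\in R$ and all $e>0$ with $\deg p\le e$.}
\end{equation}

Let $b\ge8$ be a multiple of $2l$, and put
\[
s:=\tfrac12 b(1-\kappa),\qquad b_1:=b-1,\qquad b_2=\dots=b_s:=b.
\]
Then $s\ge2$ is an integer, and
\begin{equation}
\label{eq:eps}
\varepsilon:=\kappa-1+\sum_{i=1}^s\frac2{b_i}=\frac{2}{b(b-1)},\qquad
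\sum_{i=1}^s\frac{2}{b_i}\le1.
\end{equation}
\end{setup}

We will construct a Fano cone of index $\varepsilon$ on which, outside the vertex,
every function of degree $e$ has lc threshold at least $\gamma/(4be)$. Since
$\varepsilon$ has order $b^{-2}$, the $\alpha$-invariant will grow with $b$.

\subsection{An auxiliary pair}
Take variables $y_1,z_1,\dots,y_s,z_s$ of degree $1$ and put
\[
C_0:=\Bigl\{f=\sum_i(y_i+z_i)\Bigr\}\subset C\times\Aff^{2s},\qquad
B:=\sum_i\dv(y_iz_i),\qquad
\Delta:=\sum_i\Bigl(1-\frac1{b_i}\Bigr)\dv(y_iz_i).
\]
Eliminating any one of the new variables, we get $C_0\simeq C\times\Aff^{2s-1}$.
So $C_0$ is a Fano cone of index $\kappa+2s-1$, and its ring is generated in
degree $1$. It is therefore the cone, as in Example~\ref{ex:cone}, over a Fano
variety $V_0$, which is birational to $V\times\PP^{2s-1}$.

\begin{sclaim}
\label{claim:V0}
The pair $(V_0,B)$ is lc. For every nonzero homogeneous function $p$ on $C_0$ of
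degree $e>0$ the pair $(V_0,\frac{\gamma}{e}\dv p)$ is lc.
\end{sclaim}

\begin{proof}
We work on $C_0\simeq C\times\Aff^{2s-1}$ and denote the variables that are not
eliminated by $t_1,\dots,t_{2s-1}$. Let $P\in C_0$ be a point other than the
vertex. If some $y_i$ or $z_i$ is nonzero at $P$, we eliminate this variable. Then
near $P$ the divisor $B$ is the sum of the hyperplanes $\{t_j=0\}$, so it is lc.
Otherwise $P$ is fixed by the action rescaling all the $t_j$, and it does not lie
over the vertex of $C$. The equation of $B$ is $(f-\sum t_j)\prod t_j$, and its
component of lowest weight is $f\prod t_j$. Since $(C,\dv f)$ is lc outside the
vertex, Lemma~\ref{lemma:deg} shows that $(C_0,B)$ is lc at $P$.

For the second assertion let $\Gm$ act on the $t_j$ with weights that separate
the monomials occurring in $p$. The component of $p$ of highest weight is
$p'\prod t_j^{m_j}$, where $p'\in R$, $\deg p'\le e$, and $m_j\le e$. By
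\eqref{eq:gamma} and Lemma~\ref{lemma:deg} the pair $(C_0,\frac\gamma e\dv p)$ is
lc at the vertex. Since $p$ is homogeneous, it is lc everywhere.
\end{proof}

\subsection{Construction}
We now replace the boundary $\Delta$ by singularities. Put
\[
\hat C:=\{f=F\}\subset C\times\Aff^{2s},\qquad
F:=\sum_{i=1}^s\bigl(u_i^{b_i-1}v_i+u_iv_i^{b_i-1}\bigr).
\]
The substitution
\[
y_i=u_i^{b_i-1}v_i,\qquad z_i=u_iv_i^{b_i-1}
\]
defines a morphism $\hat C\to C_0$. It also defines an isogeny of the torus
$\Gm^{2s}$; let $\Gamma$ be its kernel. Put
\[
C':=\hat C/\Gamma=\Spec R',\qquad X:=\Proj R'.
\]
The $R$-algebra $R'$ is generated by those Laurent monomials $y_i^{j}z_i^{k}$
which are polynomials in $u_i,v_i$. This condition means that $(b_i-1)j+k\ge0$
and $j+(b_i-1)k\ge0$, or equivalently
\begin{equation}
\label{eq:exp}
j\ge-\frac{j+k}{b_i-2},\qquad k\ge-\frac{j+k}{b_i-2}.
\end{equation}
In particular, $j+k>0$ unless $j=k=0$. So $R'$ is positively graded by
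$\deg y_i=\deg z_i=1$, and this is the grading used to define $X$. The induced
graded morphism $\mu\colon C'\to C_0$ is an isomorphism over
$C_0\setminus B$.

\begin{sclaim}
\label{claim:C'}
The scheme $C'$ is a normal variety, $\Cl(C')$ is a torsion group, and
$K_{C'}=\mu^*(K_{C_0}+\Delta)$.
\end{sclaim}

\begin{proof}
The binary forms $u_iv_i(u_i^{b_i-2}+v_i^{b_i-2})$ have no multiple factors, so
the origin is the only critical point of $F$. Hence the projection $\hat C\to C$
is smooth outside the subset where all the $u_i,v_i$ vanish, which has
codimension $2s$. Moreover, $\hat C$ is a Cartier divisor in the Cohen--Macaulay
variety $C\times\Aff^{2s}$. So $\hat C$ is normal. Being a weighted cone, it is
connected, and hence irreducible. Thus $C'$ is a normal variety and $\mu$ is
birational.

The divisor $\{u_i=0\}\subset\hat C$ is the product of $\Aff^1$ with a
hypersurface of the same shape involving $s-1\ge1$ pairs of variables. So it is
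irreducible. Its image in $C'$ is the zero set of the invariant function
$u_i^{|\Gamma|}$, and therefore has finite order in $\Cl(C')$. The same applies to
$\{v_i=0\}$. The complement of these $2s$ divisors in $C'$ is isomorphic to an
open subset of $C\times\Aff^{2s-1}$, whose class group is a torsion group. Hence
so is $\Cl(C')$.

An element of $\Gamma$ which fixes the function $u_i$ also fixes $v_i$, and
conversely. So $\Gamma$ acts freely outside the subsets $\{u_i=v_i=0\}$, which
have codimension $2$ in $\hat C$. Finally,
\[
y_iz_i=(u_iv_i)^{b_i},\qquad
dy_i\wedge dz_i=b_i(b_i-2)\,(u_iv_i)^{b_i-1}\,du_i\wedge dv_i.
\]
By adjunction $K_{\hat C}$ is the pull-back of $K_{C_0}+\Delta$. Since
$\hat C\to C'$ is \'etale in codimension $1$, the same holds for $K_{C'}$.
\end{proof}

Let $w$ be a divisorial valuation with center on $C'$ which is invariant under the
grading action. It has a center on $C_0$ as well, so it is given by a pair
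$(\nu,t)$ as in Example~\ref{ex:cone}. Put $A:=A_{V_0}(\nu)$. By
Claim~\ref{claim:V0} we have $\nu(B)\le A$. Further, $\Delta\le(1-\frac1b)B$, and
$\Delta$ has degree $2s-\sum2/b_i$. From \eqref{eq:cone}, \eqref{eq:eps}, and
Claim~\ref{claim:C'} we obtain
\begin{equation}
\label{eq:A}
A_{C'}(w)=A-\nu(\Delta)+\varepsilon t\ \ge\ \frac{A}{b}+\varepsilon t.
\end{equation}

\begin{sclaim}
\label{claim:Fano}
The variety $C'$ is a Fano cone of index $\varepsilon$.
\end{sclaim}

\begin{proof}
The right-hand side of \eqref{eq:A} is positive, so $C'$ is klt. The grading
action is free outside the fiber of $C'\to C$ over the vertex, which has
codimension $\dim C\ge2$. The valuation defined by the grading has trivial $\nu$
and $t=1$. So the index equals $\varepsilon$ by \eqref{eq:A}.
\end{proof}

\begin{proposition}
\label{prop:lct}
Let $e>0$ and $0\ne h\in R'_e$. Then the pair
$\bigl(C',\frac{\gamma}{4be}\dv h\bigr)$ is lc outside the vertex.
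\end{proposition}

\begin{proof}
Let $w=(\nu,t)$ and $A$ be as above, and assume that the center of $w$ on $C'$ is
not the vertex. We have to show that $w(h)\le\frac{4be}{\gamma}A_{C'}(w)$.

First we check that $t\le A$. We may assume that $t>0$. Then $w$ is positive on
all homogeneous elements of $R$ of positive degree. Since the center of $w$ is
not the vertex, we have $w(y_i^jz_i^k)=0$ for some monomial $y_i^jz_i^k\in R'$
with $j+k>0$. By \eqref{eq:cone} and \eqref{eq:exp},
\[
0=(j+k)t+j\,\nu(\dv y_i)+k\,\nu(\dv z_i)
\ \ge\ (j+k)\Bigl(t-\frac{\nu(B)}{b_i-2}\Bigr)\ \ge\ (j+k)(t-A).
\]
Hence $t\le A$.

Replacing $h$ by a power, we may assume that $e$ is divisible by all the $b_i-2$.
By \eqref{eq:exp} the product
\[
p:=h\prod_{i=1}^s(y_iz_i)^{e/(b_i-2)}
\]
is a regular function on $C_0$. Since $b_i\ge4$, the inequality in \eqref{eq:eps}
gives
\[
\deg p=e\Bigl(1+\sum\frac{2}{b_i-2}\Bigr)\le e\Bigl(1+2\sum\frac2{b_i}\Bigr)\le3e.
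\]
So $\nu(\dv p)\le3eA/\gamma$ by Claim~\ref{claim:V0}. Using \eqref{eq:cone} and
\eqref{eq:A}, we get
\[
w(h)\le\nu(\dv p)+te\le\Bigl(\frac3\gamma+1\Bigr)eA\le\frac{4e}{\gamma}A
\le\frac{4be}{\gamma}A_{C'}(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:stable}}]
By Lemma~\ref{lemma:rho} we may assume that $Y=V$ is as in Setup~\ref{setup:V}.
By Claims~\ref{claim:C'} and~\ref{claim:Fano} and Lemma~\ref{lemma:cone} the
variety $X=\Proj R'$ is a $\QQ$-factorial Fano variety with $\rho(X)=1$. It is
birational to $V_0$, and hence to $V\times\PP^{2s-1}$. By
Proposition~\ref{prop:lct} and Lemma~\ref{lemma:cone},
\[
\alpha(X)\ge\frac{\gamma}{4b\varepsilon}=\frac{\gamma(b-1)}{8}.
\]
The number $\gamma$ does not depend on $b$, so $\alpha(X)>c$ for large $b$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:stable}}]
Every Fano variety is of Fano type. For the converse take $c=1$ in
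Theorem~\ref{thm:stable} and apply \cite[Theorem~1.4]{OS}.
\end{proof}

\end{document}
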